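\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Phonon-drag thermopower of two-dimensional holes with an arbitrary valence band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the low-temperature phonon-drag thermopower $S^{g}$ of a two-dimensional hole gas whose band need not be isotropic, parabolic or spin degenerate. The hole-hole interaction is included to all orders within Landau's theory. We find $S^{g}\propto T^{4}$, with a tensor coefficient fixed by the displacement of the Fermi contour under changes of density and strain. No effective mass or Landau parameter appears explicitly. The strain term is not screened and survives in non-piezoelectric crystals. Published strain data for a GaAs well indicate that it is comparable with the piezoelectric term. For a parabolic band we also give this coupling in closed form for all phonon wave numbers up to $2k_{F}$.
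\end{abstract}

\maketitle

\section{Introduction}

We study the thermopower tensor $S$ of a two-dimensional hole gas (2DHG) of density $P_{s}$. It gives the field ${\bf E}=S\nabla T$ which cancels the current driven by a temperature gradient. It consists of a diffusion part $S^{d}$, linear in $T$, and a phonon-drag part $S^{g}$, which is our subject. Tsaousidou {\em et al.} \cite{Ts} accounted for the data from two (311) GaAs layers between 0.2 and 1.2~K by means of the Cantrell-Butcher formula \cite{Ca}. They took the band to be parabolic, isotropic and spin degenerate, and the deformation potential to be a screened constant $\Xi_{d}$. In that model the piezoelectric coupling gives $S^{g}\propto T^{4}$ at low $T$, while $\Xi_{d}$ gives $T^{6}$ \cite{Pr,Fl}. The piezoelectric share of $S^{g}$, found to be 95\% at 0.2~K, must then tend to 100\%.

The drag theory has also been extended to anisotropic systems in a magnetic field \cite{Bu} and, without screening, to electrons with Rashba splitting \cite{Bi}. Two of the ideas used below come from work on metals. One is that screening removes only the Fermi-surface average of a deformation potential \cite{Ak,Ko}. The other is Pippard's description of sound absorption by the displacement of the Fermi surface \cite{Pi}. Prunnila \cite{Pru} found a related unscreened term in the energy loss of many-valley semiconductors. To our knowledge the drag of a 2DHG has not been obtained for a general band, or with screening treated beyond a dielectric function.

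Here we remove these restrictions at low $T$. The main result is Eq.~(\ref{main}), and it rests on four assumptions. (i) The holes form a stable, degenerate Landau Fermi liquid. Its Fermi contour consists of smooth closed curves which are either disjoint or spin degenerate. (ii) Momentum is relaxed by elastic scattering of any anisotropy, within and between the curves. The hole mean free path is much longer than the thermal phonon wavelength. (iii) The layer is weakly coupled to the acoustic phonons of a bulk crystal, whose mean free path does not depend on frequency. (iv) The sound speeds are small compared with the Fermi velocity, so that screening is static. The bulk phonons and the static screening are also those of Ref.~\cite{Ts}.

\section{Theory}

We write $\oint dk$ for the integral over arc length, summed over all the Fermi curves including spin. At a point ${\bf k}$ the unit tangent is ${\bf t}$ and the quasiparticle velocity is $v{\bf n}$. The vector mean free path ${\bf\Lambda}({\bf k})=\int_{0}^{\infty}\langle{\bf v}(t)\rangle dt$ is the mean displacement of a hole which starts at ${\bf k}$. It contains the exact solution of the elastic scattering problem, in a classical magnetic field if one is present.

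For a steady uniform state, Landau's kinetic equation and the current take their free-gas forms when written for the departure from local equilibrium \cite{PN}. A source of holes at ${\bf k}$ therefore gives a current equal to its strength times $e{\bf\Lambda}({\bf k})$, with $e>0$. Taking the electric field as the source, we obtain the conductivity:
\begin{equation}
\sigma_{ij}=\frac{e^{2}}{4\pi^{2}\hbar}\oint dk\,\Lambda_{i}n_{j}.
\label{sig}
\end{equation}

A phonon of mode $m$ has wave vector ${\bf Q}=({\bf q},q_{z})$, polarization $\boldsymbol{\xi}$ and frequency $\omega=s_{m}Q$. The gradient changes its occupation by $\delta N=-{\bf l}\cdot\nabla T\,\partial N^{0}/\partial T$, where $N^{0}$ is the Bose function and ${\bf l}$ is the phonon vector mean free path. Both $s_{m}$ and ${\bf l}$ may depend on the direction $\hat{\bf Q}$. The net rate of transitions from ${\bf k}$ to ${\bf k}'={\bf k}+{\bf q}$ is:
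\[
\frac{2\pi}{\hbar}\,\frac{\hbar|W|^{2}}{2\rho\Omega\omega}\,
[f^{0}(E)-f^{0}(E')]\,\delta(E'-E-\hbar\omega)\,\delta N ,
\]
where $\rho$ and $\Omega$ are the density and volume of the crystal, $f^{0}$ is the Fermi function, and $W$ is the screened matrix element per unit lattice displacement.

Each transition moves a charge $e$ through ${\bf\Lambda}({\bf k}')-{\bf\Lambda}({\bf k})$. For a layer of area $A$ we replace each hole sum by $A\oint dk\,dE/4\pi^{2}\hbar v$ and the $q_{z}$ sum by $(\Omega/A)\int dq_{z}/2\pi$. The energy integrals give $\hbar\omega$, and by (iv) both states may be placed on the Fermi contour. The drag current is then $-L\nabla T$, and $S^{g}=\sigma^{-1}L$, with:
\begin{equation}
L_{ij}=\frac{e\hbar}{32\pi^{4}\rho}\sum_{m}\oint dk\oint dk'\int dq_{z}\,
\frac{|W|^{2}}{\hbar^{2}vv'}\,
[\Lambda_{i}({\bf k}')-\Lambda_{i}({\bf k})]\,l_{j}\,
\frac{\partial N^{0}}{\partial T}.
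\label{L}
\end{equation}
This is the familiar form of the drag \cite{Ba,Ca}, written for a general contour. For a parabolic band with a scalar coupling it is the degenerate, quasi-elastic limit of Eq.~(2) of Ref.~\cite{Ts}.

We now find $W$ at small $Q$. A wave of amplitude $u$ produces the strain $u_{ij}=X(\hat Q_{i}\xi_{j}+\hat Q_{j}\xi_{i})/2$, where $X=iQu$. It also produces the piezoelectric potential energy $U=eh_{14}au$, where $a=2(\hat Q_{2}\hat Q_{3}\xi_{1}+\mbox{cyclic terms})$ in the cubic axes. The strain and the normal component of the piezoelectric field are both proportional to $X$. Together they shift the quasiparticle energy by $XD({\bf k})$. We assume nothing about the real function $D$, so it includes all the effects of valence band mixing.

Let $\delta k({\bf k})$ be the displacement of the contour along ${\bf n}$, so that $\delta P_{s}=\oint dk\,\delta k/4\pi^{2}$. The matrix element for small-angle scattering is the total change of the quasiparticle energy \cite{PN}:
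\begin{equation}
uW=U+V(q)\,\delta P_{s}+XD({\bf k})
+\frac{1}{4\pi^{2}}\oint dk'f({\bf k},{\bf k}')\,\delta k({\bf k}').
\label{W}
\end{equation}
Here $V(q)=e^{2}/2\kappa q$, with $\kappa$ the permittivity. The Landau function $f$ contains the rest of the interaction, including the correction to $V$ from the thickness of the layer. The collisionless kinetic equation gives:
\begin{equation}
\delta k=-\frac{uW}{\hbar v}\,
\frac{{\bf v}\cdot{\bf q}}{{\bf v}\cdot{\bf q}-\omega-i0}.
\label{kin}
\end{equation}
In the static limit the last factor is unity, and Eqs.~(\ref{W}) and (\ref{kin}) become:
\begin{equation}
\hbar v\,\delta k+\frac{1}{4\pi^{2}}\oint dk'f\,\delta k+XD=\delta\mu,
\qquad \delta\mu=-U-V(q)\,\delta P_{s}.
\label{eq}
\end{equation}

Since $\delta\mu$ does not depend on ${\bf k}$, the first of these equations is also the condition for {\em uniform} equilibrium under the perturbation $X$, with the chemical potential changed by $\delta\mu$. Stability makes the operator acting on $\delta k$ positive for displacements which conserve area. Hence $\delta P_{s}$ and $X$ determine $\delta k$ and $\delta\mu$ uniquely, even if the compressibility is negative. By linearity:
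\begin{equation}
\delta k=k_{P}\,\delta P_{s}+\eta X,\qquad
\delta\mu=\mu_{P}\,\delta P_{s}+\mu_{X}X .
\label{lin}
\end{equation}
The four coefficients are real equilibrium derivatives of the interacting gas. In particular, $k_{P}({\bf k})$ is the displacement of the contour per unit added density, at fixed mean normal field. Likewise $\eta({\bf k},\hat{\bf Q})$ is its displacement per unit $X$ at fixed density. Displacements of this kind are measured by commensurability oscillations \cite{Sh,Jo}.

Equating the two expressions for $\delta\mu$ gives:
\begin{equation}
\delta P_{s}=-\frac{U+\mu_{X}X}{V(q)+\mu_{P}}
=-\frac{2e_{14}}{e}\,a\,qu+O(Q^{2}u),
\label{dP}
\end{equation}
where $e_{14}=\kappa h_{14}$. The two terms of $\delta k$ in Eq.~(\ref{lin}) are thus both of order $Qu$, and they differ in phase by $\pi/2$. Because $uW=-\hbar v\,\delta k$, we find for $Q\rightarrow0$:
\begin{equation}
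\frac{|W|^{2}}{\hbar^{2}v^{2}}=Q^{2}g^{2},\qquad
g^{2}=\left(\frac{2e_{14}}{e}\,k_{P}\,a\,\frac{q}{Q}\right)^{2}+\eta^{2}.
\label{g}
\end{equation}
For a spin-degenerate curve we take ${\bf\Lambda}$ to be independent of spin. Then $D$ and $\eta$ are Hermitian $2\times2$ matrices, the same steps apply, and the spin sum of $\eta^{2}$ means its trace.

At low $T$ the factor $\partial N^{0}/\partial T$ in Eq.~(\ref{L}) confines ${\bf k}'$ to the neighbourhood of ${\bf k}$ on the same curve. All other pairs are exponentially suppressed. To leading order we may then put $\hat{\bf Q}={\bf t}\cos\psi+\hat{\bf z}\sin\psi$, so that:
\[
dk'\,dq_{z}=Q\,dQ\,d\psi,\qquad
{\bf\Lambda}({\bf k}')-{\bf\Lambda}({\bf k})=Q\cos\psi\,\frac{d{\bf\Lambda}}{dk}.
\]
No curvature appears in a denominator, so the contour need not be convex. The radial integral is:
\[
\int_{0}^{\infty}dQ\,Q^{4}\frac{\partial N^{0}}{\partial T}
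=\frac{120\,\zeta(5)\,k_{B}(k_{B}T)^{4}}{(\hbar s_{m})^{5}}.
\]
Combining this with Eqs.~(\ref{sig}), (\ref{L}) and (\ref{g}), we obtain the main result:
\begin{equation}
S^{g}=C\left[\oint dk\,{\bf\Lambda}\otimes{\bf n}\right]^{-1}
\oint dk\,\frac{d{\bf\Lambda}}{dk}\otimes{\bf Y},
\label{main}
\end{equation}
where $({\bf a}\otimes{\bf b})_{ij}=a_{i}b_{j}$ and:
\begin{equation}
C=\frac{15\zeta(5)}{\pi^{2}}\,\frac{k_{B}}{e}\,\frac{(k_{B}T)^{4}}{\rho\hbar^{3}},
\qquad
{\bf Y}({\bf k})=\sum_{m}\int_{0}^{2\pi}d\psi\,\cos\psi\,\frac{g^{2}\,{\bf l}}{s_{m}^{5}}.
\label{CY}
\end{equation}
Under assumptions (i)--(iv) this is the exact leading term in $T$. The velocity $v$ and the function $f$ enter only through the measurable quantities $k_{P}$ and $\eta$ and through the variation of ${\bf\Lambda}$ over the contour.

The scattering also drops out if ${\bf\Lambda}=M{\bf k}$, up to a constant on each curve, with $M$ a fixed invertible matrix. By the divergence theorem the square bracket in Eq.~(\ref{main}) is then $4\pi^{2}P_{s}M$. Since $d{\bf\Lambda}/dk=M{\bf t}$, we have:
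\begin{equation}
S^{g}=\frac{C}{4\pi^{2}P_{s}}\oint dk\,{\bf t}\otimes{\bf Y}.
\label{geo}
\end{equation}
This holds for a circular contour with isotropic scattering, and for a parabolic band with a constant lifetime. It holds for {\em any} contour in a classically strong field $B$, provided that the Landau levels are unresolved and there is no magnetic breakdown. In that case ${\bf\Lambda}$ is, to leading order in $1/B$, the vector $(\hbar/eB)\,{\bf k}\times\hat{\bf z}$ from the hole to its orbit centre, plus a constant on each curve.

Finally, we extend the strain term to all $q\leq2k_{F}$ for the parabolic band and the static dielectric function $\epsilon(q)$ of Ref.~\cite{Ts}. We let the strain add a traceless tensor to the inverse mass. With $\bar{\bf k}=({\bf k}+{\bf k}')/2$ and the $x$ axis along ${\bf q}$, the bare coupling is:
\[
F(\bar{\bf k})=U+X\left[\Xi+\frac{D_{0}(\bar k_{y}^{2}-\bar k_{x}^{2})
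+D_{1}\bar k_{x}\bar k_{y}}{k_{F}^{2}}\right],
\]
multiplied by the thickness factor $Z_{11}(q_{z})$. Here $\Xi$ is the scalar deformation potential of the mode. By Eq.~(\ref{eq}), $D_{0}=-\hbar v_{F}\eta$, taken at the point where ${\bf t}$ is parallel to ${\bf q}$.

The static density response to $F$ is that of a constant potential $\langle F\rangle$, where:
\[
\langle F\rangle=\frac{1}{\pi q}\,{\cal P}\!\!\int_{k<k_{F}}d^{2}k\,
\frac{F(k_{x}+q/2,k_{y})}{k_{x}+q/2}.
\]
The screened coupling is therefore $F-\langle F\rangle+\langle F\rangle/\epsilon$. For $q<2k_{F}$ we use ${\cal P}\int dx\,(k_{F}^{2}-x^{2})^{1/2}/(x+q/2)=\pi q/2$. With the exponent $3/2$ the same integral is $(\pi q/2)(3k_{F}^{2}/2-q^{2}/4)$. These give:
\[
\langle1\rangle=1,\qquad
\langle\bar k_{x}\bar k_{y}\rangle=0,\qquad
\langle\bar k_{x}^{2}\rangle=\frac{k_{F}^{2}}{2},\qquad
\langle\bar k_{y}^{2}\rangle=\frac{k_{F}^{2}}{2}-\frac{q^{2}}{12}.
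\]
On the Fermi circle $\bar k_{x}=0$ and $\bar k_{y}^{2}=k_{F}^{2}-q^{2}/4$, so that:
\begin{equation}
\frac{|W|^{2}}{|Z_{11}|^{2}}=\frac{(eh_{14}a)^{2}}{\epsilon^{2}}
+Q^{2}\left[D_{0}\left(1-\frac{q^{2}}{6k_{F}^{2}}\right)
+\frac{\Xi-D_{0}q^{2}/12k_{F}^{2}}{\epsilon}\right]^{2}.
\label{allq}
\end{equation}
The term which escapes screening falls only from $D_{0}$ to $D_{0}/3$ between $q=0$ and $2k_{F}$. It does not depend on the ordering of operators in the mass term, because a change of ordering adds to $F$ a quantity independent of $\bar{\bf k}$. Equations (\ref{L}) and (\ref{allq}) give $S^{g}$ for this model throughout the degenerate range. The coupling of Ref.~\cite{Ts} is the case $D_{0}=0$.

\section{Results and Discussion}

We now take the phonons to be isotropic, with ${\bf l}=l_{p}\hat{\bf Q}$ and speeds $s_{l}$ and $s_{t}$. For a spin-degenerate circle $k_{P}=k_{F}/2P_{s}$, and Eq.~(\ref{geo}) becomes:
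\begin{equation}
S^{g}_{xx}=\frac{2\pi Cl_{p}k_{F}}{s_{t}^{5}}
\left[(\alpha_{t}+r\alpha_{l})K_{p}^{2}+\beta_{t}+r\beta_{l}\right],
\qquad K_{p}=\frac{e_{14}}{eP_{s}},
\label{circ}
\end{equation}
where $r=(s_{t}/s_{l})^{5}$. Here $\alpha_{m}$ and $\beta_{m}$ are the averages of $2t_{x}^{2}a^{2}\cos^{4}\psi$ and $2t_{x}^{2}(\eta/k_{F})^{2}\cos^{2}\psi$ over $\psi$ and the direction of ${\bf t}$. The label $t$ denotes the sum over both transverse modes. The piezoelectric term is proportional to $l_{p}T^{4}P_{s}^{-3/2}$ and is the same for every interaction strength at which (i)--(iv) hold.

To evaluate it we need $a_{l}^{2}=36\hat Q_{1}^{2}\hat Q_{2}^{2}\hat Q_{3}^{2}$ and $\sum_{m}a_{m}^{2}=2-2\sum_{i}\hat Q_{i}^{4}$. For a (311) layer let $x,y,z$ be the components of $\hat{\bf Q}$ along $[\bar233]$, $[01\bar1]$ and $[311]$. Dropping terms odd in $z$, which average to zero, we have:
\begin{align*}
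\sum_{m}a_{m}^{2}&=2-\tfrac{1}{121}\left(89x^{4}+121y^{4}+166z^{4}
+594x^{2}y^{2}+324x^{2}z^{2}+132y^{2}z^{2}\right),\\
a_{l}^{2}&=\tfrac{9}{1331}\big[162x^{6}-351x^{4}z^{2}+692x^{2}z^{4}+36z^{6}\\
&\qquad\quad-22y^{2}(18x^{4}+13x^{2}z^{2}+18z^{4})+121y^{4}(2x^{2}+9z^{2})\big].
\end{align*}
The mean of $\cos^{2i}\psi\sin^{2j}\psi$ is $(2i-1)!!\,(2j-1)!!/(2i+2j)!!$. Applying this rule to both angles, for (001) as well as (311), gives:
\begin{center}
\begin{tabular}{lcc}
\hline
Layer and direction & $\alpha_{l}$ & $\alpha_{t}$\\
\hline
(001), any & $63/512$ & $87/512$\\
(311), $[\bar233]$ & $21969/170368$ & $29324/170368$\\
(311), $[01\bar1]$ & $21429/170368$ & $28984/170368$\\
\hline
\end{tabular}
\end{center}

For GaAs we use $\rho=5310$~kg/m$^{3}$, $s_{l}=5120$~m/s, $s_{t}=3040$~m/s, $h_{14}=1.2\times10^{9}$~V/m and a relative permittivity of 12.9 \cite{Bi}. The three rows give $\alpha_{t}+r\alpha_{l}=0.1790$, 0.1816 and 0.1794. The (001) anisotropy factors are thus accurate to 1.5\% for a (311) layer in this limit. The samples Sa1 and Sa2 of Ref.~\cite{Ts} have $P_{s}=0.93$ and $1.25\times10^{15}$~m$^{-2}$, and $l_{p}=1.6$ and 1.4~mm. Their piezoelectric terms are $360\,T^{4}$ and $200\,T^{4}$~$\mu$V/K, with $T$ in kelvin.

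Spin splitting is also described by Eq.~(\ref{main}), once the thermal phonon wave number is smaller than the separation of the curves. Consider two circles of radii $k_{\pm}=k_{F}(1\pm\delta)^{1/2}$, on which ${\bf\Lambda}=\ell_{\pm}{\bf n}$, and put $\delta'=d(P_{s}\delta)/dP_{s}$. Then $k_{P}=\pi(1\pm\delta')/k_{\pm}$. Each circle contributes in proportion to $\ell_{\pm}k_{P}^{2}$ to the second integral in Eq.~(\ref{main}), and to $\ell_{\pm}k_{\pm}$ to the first. The piezoelectric term is therefore multiplied by:
\begin{equation}
R=\frac{\sum_{\pm}\ell_{\pm}(1\pm\delta')^{2}/(1\pm\delta)}
{\sum_{\pm}\ell_{\pm}(1\pm\delta)^{1/2}}.
\end{equation}
Suppose that $\ell_{\pm}\propto k_{\pm}^{\nu}$ with $0\leq\nu\leq1$. This runs from equal mean free paths to the case of Eq.~(\ref{geo}). With $y_{\pm}=k_{\pm}/k_{F}$, the Cauchy-Schwarz inequality gives $R\geq4/(\sum y_{\pm}^{2-\nu}\sum y_{\pm}^{1+\nu})$. Since $\sum y_{\pm}^{2}=2$, neither sum exceeds 2, by concavity. Hence $R\geq1$, and in this range spin splitting can only increase the piezoelectric drag.

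We turn to the strain term. Equations (\ref{eq}) and (\ref{lin}) show that $\eta$ vanishes everywhere if and only if $D$ is constant over the whole contour. This is why $\Xi_{d}$ is absent from the $T^{4}$ law. For holes $D$ is not constant. In a symmetric (001) well the lowest harmonics allowed at fixed density are:
\begin{equation}
\delta k/k_{F}=K_{b}(u_{xx}-u_{yy})\cos2\theta+2K_{d}\,u_{xy}\sin2\theta,
\label{K}
\end{equation}
where $\theta$ is the angle between ${\bf n}$ and [100].

Both constants can be calculated for independent holes in a narrow well with hard walls. The $J_{z}=3/2$ and $-1/2$ states are coupled by the Luttinger and Bir-Pikus element \cite{BP,Ch}:
\[
H_{hl}=\frac{\sqrt3\,\hbar^{2}k^{2}}{2m_{e}}(-\gamma_{2}\cos2\theta+i\gamma_{3}\sin2\theta)
+\frac{\sqrt3}{2}\,b\,(u_{xx}-u_{yy})-id\,u_{xy}.
\]
The envelope functions are sines, so $H_{hl}$ joins the lowest heavy-hole level only to the lowest light-hole level, an energy $\Delta$ away. It must occur an even number of times in any diagonal perturbation term, because it alone changes the sign of $J_{z}$. The anisotropic shift of order $k^{2}u_{ij}$ is therefore the cross term in $-|H_{hl}|^{2}/\Delta$. Dividing it by $-\hbar^{2}k^{2}/m^{*}$ gives:
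\begin{equation}
K_{b}=-\frac{3}{2}\,\frac{m^{*}}{m_{e}}\,\frac{\gamma_{2}b}{\Delta},\qquad
K_{d}=-\frac{\sqrt3}{2}\,\frac{m^{*}}{m_{e}}\,\frac{\gamma_{3}d}{\Delta}.
\label{narrow}
\end{equation}
These are large, because $b$ and $d$ are several eV while $\Delta$ is of order 10~meV.

In the axes ${\bf n}$ and ${\bf t}$, Eq.~(\ref{K}) reads:
\[
\delta k/k_{F}=(K_{b}\cos^{2}2\theta+K_{d}\sin^{2}2\theta)(u_{nn}-u_{tt})
+(K_{d}-K_{b})\,u_{nt}\sin4\theta .
\]
The longitudinal wave has $u_{tt}=X\cos^{2}\psi$. The transverse wave polarized in the plane of ${\bf t}$ and $\hat{\bf z}$ has $u_{tt}=-X\cos\psi\sin\psi$, and the one polarized along ${\bf n}$ has $u_{nt}=(X/2)\cos\psi$. The other strains in this expression vanish. Averaging, we find:
\begin{equation}
\beta_{l}=\frac{5}{16}\bar K^{2},\qquad
\beta_{t}=\frac{\bar K^{2}}{16}+\frac{3}{64}(K_{d}-K_{b})^{2},
\label{beta}
\end{equation}
where $\bar K^{2}=(3K_{b}^{2}+2K_{b}K_{d}+3K_{d}^{2})/8$. The normal piezoelectric field adds a spin splitting to $\eta$. This part is traceless, so it can only increase the $\beta_{m}$.

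Two consequences follow. First, a 2DHG in a non-piezoelectric crystal has $S^{g}\propto T^{4}$ at low $T$, rather than $T^{6}$. An approximate $T^{4}$ law has been observed in p-type Si/SiGe \cite{Po}, although we have not shown that $\eta$ is large enough to explain it. Second, the piezoelectric share in GaAs tends to a limit below 100\%. With the parameters above, $\beta_{t}+r\beta_{l}=0.0790(K_{b}^{2}+K_{d}^{2})-0.0724K_{b}K_{d}$. Its minimum over $K_{b}$ is $0.0624K_{d}^{2}$. The ratio of the strain term to the piezoelectric term in Eq.~(\ref{circ}) therefore satisfies:
\begin{equation}
S^{g}_{\rm strain}/S^{g}_{\rm piezo}\geq0.348\,(K_{d}/K_{p})^{2}.
\label{bound}
\end{equation}

We can estimate $K_{d}$ from the experiment of Jo {\em et al.} \cite{Jo} on a 17.5~nm (001) well. Its density, $1.3\times10^{15}$~m$^{-2}$, is close to that of Sa2 and gives $K_{p}=660$. The Fermi wave number along $[\bar110]$ changed from $0.85k_{F}$ to $1.38k_{F}$ as the difference between the $[\bar110]$ and [110] strains went from $-1.8$ to $1.7\times10^{-4}$. By Eq.~(\ref{K}) the slope at zero strain is $K_{d}$. The mean slopes are 830 on the negative side, 2200 on the positive side and 1500 overall.

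For $K_{d}=830$, Eq.~(\ref{bound}) limits the piezoelectric share to about 65\%. For $K_{d}=1500$ the limit is 36\%. These figures are estimates, because the measured response is nonlinear and the real contours are slightly warped and split. Equation (\ref{narrow}), with $m^{*}=0.3m_{e}$ and standard band parameters \cite{Vu}, gives only $K_{d}\approx360$, but this well is too wide for a small-$k$ expansion. Large strain distortions also occur in (311) layers \cite{Sh}. We have not calculated $\eta$ for Sa1 and Sa2.

It remains to discuss the range of validity. The error from static screening can be found for the piezoelectric term on a circle, with a constant lifetime and any values of the first two Landau parameters. Let $\phi$ be the angle between ${\bf v}$ and ${\bf q}$, and put $\chi=\omega/v_{F}q$. Then $W$ is linear in $\cos\phi$. For $\chi<1$ the angular mean of Eq.~(\ref{kin}) is $-(uW/\hbar v_{F})[1+i\chi(1-\chi^{2})^{-1/2}]$, with $W$ taken at the resonance $\cos\phi=\chi$. This mean is fixed by Eq.~(\ref{dP}), so $|W|^{2}$ is multiplied by $1-\chi^{2}$. The resonant phase space is multiplied by $(1-\chi^{2})^{-1/2}$, and it vanishes for $\chi>1$. The net factor $(1-\chi^{2})^{1/2}$ lowers the result for Sa1, where $s_{t}/v_{F}=0.10$, by about 1\%.

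The restriction to low $T$ is more serious. The mean phonon wave number in the radial integral is $5.9k_{B}T/\hbar s_{t}$. In Sa1 it equals the inverse hole mean free path at about 3~mK, and it reaches $k_{F}$ at 0.3~K. Equation (\ref{main}) applies between these temperatures, where $S^{d}$ is the larger part of $S$ in that sample. One correction is explicit in Eq.~(\ref{dP}): the piezoelectric term is multiplied by $[1+\mu_{P}/V(q)]^{-2}$, which exceeds unity when the compressibility is negative. A comparison with the data between 0.2 and 1.2~K requires a numerical integration of Eqs.~(\ref{L}) and (\ref{allq}), which we have not carried out. Equation (\ref{allq}) does show that $D_{0}$ interferes with $\Xi$, so that it should be known before $\Xi_{d}$ is extracted from such data.

In conclusion, we have obtained the leading low-temperature phonon drag of an interacting 2DHG with an arbitrary Fermi contour. It varies as $T^{4}$ and is determined by the response of the contour to density and strain. The strain response gives an unscreened term which a scalar deformation potential misses. Measuring $S^{g}$ and the strain distortion in the same layer would test the theory. A high density is preferable, since it widens the $T^{4}$ range and reduces $K_{p}$.

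\end{document}
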